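\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Nilpotency bounds for special Jordan and alternative nil algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Over a field of characteristic zero, we determine how
the nilpotency index of a finitely generated special Jordan or
alternative algebra with the identity $x^n=0$ grows with $n$. For a
fixed number $d\geq3$ of generators, its largest value is of order
$n^2$ in both classes. In the alternative case it exceeds the
associative value by $O(n)$ at most. With no restriction on the number
of generators, the largest derived length of an alternative algebra
with this identity is $2\log_2n+O(1)$.

\section{Main theorem.}

Let ${\bf k}$ be a field of characteristic zero. The {\it nilpotency
index} of a ${\bf k}$-algebra is the least $m$ such that all products of
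$m$ elements, with any arrangement of brackets, vanish.

By the Dubnov--Ivanov--Nagata--Higman theorem, an associative algebra
satisfying $x^n=0$ is nilpotent. Denote by $\nu(n)$ the largest index of
such an algebra, and by $\nu(n,d)$ the largest index of one with $d$
generators. Kuzmin \cite{ku} and Razmyslov \cite{ra} proved that
\begin{equation}\label{assoc}
\frac{n(n+1)}2\leq\nu(n,d)\leq\nu(n)\leq n^2\qquad(d\geq2).
\end{equation}
See \cite{go} for a recent refinement of the upper bound. In arbitrary
characteristic, Zel'manov asked whether the index grows exponentially.
Belov and Kharitonov \cite{bk} gave a subexponential bound, and
Domokos \cite{do} a polynomial one.

We consider the same growth problem for the two classes of algebras
closest to the associative ones. Recall that a Jordan algebra is
{\it special} if it is a subspace of an associative algebra closed under
$a\circ b=ab+ba$. Shirshov \cite{s1} proved in 1957 that finitely
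generated special Jordan algebras and finitely generated alternative
algebras with $x^n=0$ are nilpotent. With infinitely many generators they
need not be nilpotent, but they are solvable \cite{zh,zsk}. We know of
no earlier bound for the nilpotency index that is polynomial in $n$
for every fixed $d$.

\begin{theorem}\label{jordan}
For every $d$ there is a constant $c_d$ with the following property.
Let $A$ be an associative algebra generated by $a_1,\dots,a_d$, and
assume that $x^n=0$ for every $x$ in the Jordan algebra generated by
$a_1,\dots,a_d$. Then $A$ is nilpotent of index at most $c_dn^2$.

In particular, a special Jordan algebra with $d$ generators and the
identity $x^n=0$ is nilpotent of index at most $c_dn^2$.
\end{theorem}

The exponent $2$ is optimal for $d\geq3$. Indeed, let $n\geq3$. By
(\ref{assoc}) there is an associative algebra $R$ with two generators and
the identity $x^{n-1}=0$ in which some word of length $n(n-1)/2-1$ is
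non-zero. Let $V={\bf k}\oplus R$ be the left regular module, and make
$R\oplus V$ an associative algebra by setting $VR=VV=0$. This algebra
satisfies $x^n=0$, and $a\circ v=av$ for $a\in R$, $v\in V$. Hence the
Jordan algebra generated by the two generators of $R$ and by $1\in V$
has a non-zero product of $n(n-1)/2$ factors.

Some dependence on $d$ is unavoidable, as the Grassmann algebra shows
for $n=2$.

For $d\leq3$, Theorem \ref{jordan} follows quickly from (\ref{assoc}),
because by Cohn's theorem \cite{co} every reversible polynomial in three
variables is a Jordan polynomial. This fails for $d\geq4$, so the
hypothesis concerns too few elements for the associative theory to apply.
We show that Cohn's statement remains true inside a two-sided ideal of
the free algebra whose quotient satisfies a polynomial identity. The
ideal does not depend on $n$. Combining it with Shirshov's height theorem,
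we lose only a constant factor.

Alternative algebras are treated in section \ref{alt}. There we prove the
bound $\nu(n,d)+O(n)$ for the nilpotency index. We also replace
Zhevlakov's bound $n(n+1)/2$ for the derived length \cite{zh} by
$2\log_2n+O(1)$. Both bounds are sharp up to their error terms.

The maximal indices and lengths in question are those of relatively free
algebras defined over ${\bf Q}$. They do not depend on ${\bf k}$, so neither
do our constants.

\section{Proof of Theorem 1.}\label{proof}

Let $F={\bf k}\langle x_1,\dots,x_d\rangle$ be the free associative
algebra with unity, graded by length, and let $F_+$ be the ideal of
polynomials without constant term. Denote by $*$ the involution reversing
words. An element $f$ is {\it symmetric} if $f^*=f$. Let $J\subset F_+$
be the Jordan algebra generated by $x_1,\dots,x_d$. It is graded, it is
closed under taking powers, and its elements are symmetric. An
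associative algebra is called PI if it satisfies a non-zero polynomial
identity.

The first ingredient is the ideal announced above.

\begin{lemma}\label{ideal}
There is a graded, $*$-stable, two-sided ideal $P\subseteq F_+$ of $F$
such that $F/P$ is PI and every symmetric element of $P$ belongs to $J$.
\end{lemma}

Order the words of each length lexicographically. The {\it leading word}
of a non-zero homogeneous polynomial is the largest word occurring in it.
The leading word of a product is the product of the leading words.
For an ideal $K$ of $F$, call a word {\it $K$-normal} if it is not the
leading word of a homogeneous element of $K$.

The second ingredient is a form of the height theorem.

\begin{lemma}\label{height}
Let $K$ be an ideal of $F$ such that $F/K$ is PI. Then there exist an
integer $h\geq1$ and a finite set ${\cal U}$ of non-empty words, containing
the letters, such that:

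{\rm (a)} every $K$-normal word is a product of at most $h$ powers of
words from ${\cal U}$;

{\rm (b)} every $u\in{\cal U}$ is the leading word of a homogeneous
element $y_u\in J$.
\end{lemma}

Both lemmas are proved in section \ref{lemmas}. Fix $P$ as in Lemma
\ref{ideal}, and fix $h$ and ${\cal U}$ as in Lemma \ref{height} for $K=P$.
Let $\ell$ be the largest length of a word in ${\cal U}$. These data
depend only on $d$.

Let $I$ be the ideal of $F$ generated by all $y^n$, $y\in J$. The algebra
$A$ of the theorem is a quotient of $F_+/I$. So we have to show that $I$
contains all words of length at least $c_dn^2$.

\begin{lemma}\label{sub}
For $y\in J$, let $C_y$ be the sum of $P$ and the linear span of
$y,y^2,y^3,\dots$. Then any product of $4n^2$ elements of $C_y$ belongs
to $I$.
\end{lemma}

{\it Proof:} Since $P$ is a $*$-stable ideal, $C_y$ is a $*$-stable
subalgebra of $F_+$. Suppose that $b+p(y)\in C_y$ is symmetric, where
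$b\in P$. Then $b$ is symmetric, so $b\in J$. Thus all symmetric elements
of $C_y$ lie in $J$.

We now use a well-known argument for algebras with involution. Take
$a\in C_y$ and set $s_t=a+a^*-taa^*$. For $t\in{\bf k}$ this is a symmetric
element of $C_y$, hence $s_t^n\in I$. As ${\bf k}$ is infinite, $s_t^n=0$
holds in $(F/I)[t]$ with $t$ an indeterminate. We have
$(1-ta)(1-ta^*)=1-ts_t$. Therefore
$$(1-ta)\cdot(1-ta^*)\sum_{i=0}^{n-1}t^is_t^i=1\qquad\mbox{in }(F/I)[t].$$
The right inverse of $1-ta$ displayed here has degree at most $2n-1$ in
$t$. In $(F/I)[[t]]$ it must coincide with $\sum_it^ia^i$. Hence
$a^{2n}\in I$.

So the image of $C_y$ in $F/I$ is an associative algebra with the identity
$x^{2n}=0$, and (\ref{assoc}) applies. $\Box$

\medskip

Let $w$ be an $I$-normal word of length $m\geq1$. We claim that
\begin{equation}\label{bound}
m<8\,|{\cal U}|\,\ell\,(h+1)\,n^2.
\end{equation}

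Reading $w$ from the left, repeatedly cut off the shortest prefix that is
not $P$-normal, for as long as such a prefix exists. This gives a
factorization
$$w=p_1p_2\cdots p_sp_{s+1}$$
with the following properties. For $i\leq s$, the word $p_i$ is the
leading word of a homogeneous element $b_i\in P$, and it becomes
$P$-normal when its last letter is deleted. The word $p_{s+1}$ is
$P$-normal and may be empty.

By Lemma \ref{height}(a), each $p_i$ is a product of at most $h+1$ powers
of words from ${\cal U}$. In each non-empty $p_i$ mark a longest of these
powers, say $u_i^{e_i}$. Then $e_i\geq|p_i|/(\ell(h+1))$, and so
$$\sum_ie_i\geq\frac m{\ell(h+1)}.$$
Sort the indices $i$ by their parity and by the word $u_i$. We obtain a
word $u\in{\cal U}$ and a set $S$ of indices of the same parity such that
$u_i=u$ for all $i\in S$ and
\begin{equation}\label{E}
E:=\sum_{i\in S}e_i\geq\frac m{2\,|{\cal U}|\,\ell\,(h+1)}.
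\end{equation}

Now make two substitutions in $w$:

\noindent$\bullet$ for $i\in S$, replace the marked power $u^{e_i}$ by
$y_u^{e_i}$;

\noindent$\bullet$ for $i\notin S$, $i\leq s$, replace $p_i$ by $b_i$.

\noindent The result is a homogeneous polynomial $f$ whose leading word is
$w$.

Let $i<i'$ be consecutive elements of $S$. Then $i+1\notin S$ and
$i+1\leq s$. So the part of the product $f$ lying between $y_u^{e_i}$ and
$y_u^{e_{i'}}$ contains the factor $b_{i+1}$. Since $P$ is a two-sided
ideal, this whole part belongs to $P$. Consequently $f=f_1f_2f_3$, where
$f_1,f_3\in F$ and $f_2$ is a product of at least $E$ elements of $C_{y_u}$.

If $E\geq4n^2$, then $f\in I$ by Lemma \ref{sub}, contrary to the
$I$-normality of $w$. Hence $E<4n^2$, and (\ref{E}) gives (\ref{bound}).

Set $c_d=8\,|{\cal U}|\,\ell\,(h+1)$. We have shown that every word of length
$m\geq c_dn^2$ is the leading word of a homogeneous element of $I$. By
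induction on the lexicographic order, all these words lie in $I$. This
proves the assertion on $A$.

A special Jordan algebra with $d$ generators lies in the associative
algebra $A$ generated by the same elements, and a Jordan product of $m$
factors lies in $A^m$. Thus Theorem \ref{jordan} is reduced to Lemmas
\ref{ideal} and \ref{height}. $\Box$

\section{Proof of Lemmas 1 and 2.}\label{lemmas}

{\it Proof of Lemma \ref{height}.}

The arguments here are essentially Shirshov's. A word is called
{\it $r$-divisible} if it has the form $\alpha w_1\cdots w_r\beta$, where
every non-trivial permutation of the subwords $w_1,\dots,w_r$ gives a
smaller word. The combinatorial form of the height theorem
(\cite{s2}, \cite[Ch.~5]{zsss}) says that there is $h_0=h_0(d,r)$ such that
every word that is not $r$-divisible is a product of at most $h_0$ powers
of words of length at most $r$.

The algebra $F/K$ satisfies a multilinear identity $q(z_1,\dots,z_r)=0$ in
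which $z_1\cdots z_r$ has a non-zero coefficient. An $r$-divisible word as
above is the leading word of $\alpha\,q(w_1,\dots,w_r)\,\beta\in K$. So no
$K$-normal word is $r$-divisible.

Call a non-empty word {\it regular} if it is strictly larger than each of
its proper cyclic shifts. These are the Lyndon words for the opposite
order. Let ${\cal U}$ be the set of regular words of length at most $r$.

Every non-empty word $v$ is a power of a cyclic shift of a regular word
$u$. So every positive power of $v$ has the form $\alpha u^e\beta$ with
$e\geq0$ and $|\alpha|+|\beta|\leq|u|$. Letters are regular, hence (a) holds
with $h=(r+1)h_0$.

A regular word $u$ of length greater than one is a product $u'u''$ of two
regular words \cite[Ch.~5]{lo}. By regularity, $u'u''>u''u'$. Define
$y_{x_i}=x_i$ and, inductively, $y_u=y_{u'}\circ y_{u''}$. Then $y_u$ is a
homogeneous element of $J$ with leading word $u$. This proves (b). $\Box$

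\medskip

In what follows, products and powers of subspaces of $F$ are taken with
respect to the associative multiplication. Set
$J^{\leq h}={\bf k}+J+J^2+\cdots+J^h$.

Lemma \ref{height} has the following consequence. A $K$-normal word is the
leading word of a product of at most $h$ elements $y_u^e\in J$. Any other
word is the leading word of an element of $K$. By induction on the order,
\begin{equation}\label{span}
F=K+J^{\leq h}.
\end{equation}

{\it Proof of Lemma \ref{ideal}.}

A {\it tetrad} is an expression $\{abce\}=abce+ecba$. We use three known
results.

\medskip

(C) (Cohn \cite{co}.) In a free associative algebra, every element
$z_1\cdots z_r+z_r\cdots z_1$, where the $z_i$ are free generators, belongs
to the Jordan algebra generated by the free generators and their tetrads.

\medskip

(Z) (Zel'manov \cite{ze}; see also the hermitian ideals of \cite{mz}.)
The free special Jordan algebra on countably many generators has a
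non-zero ideal ${\cal Z}$ that is stable under all endomorphisms and closed
under tetrads: $\{{\cal Z}{\cal Z}{\cal Z}{\cal Z}\}\subseteq{\cal Z}$.

\medskip

(S) (Shestakov \cite{sh83}.) Suppose that a finitely generated special
Jordan algebra satisfies an identity that is non-zero in the free special
Jordan algebra. Then its universal associative enveloping algebra is PI.
Hence so is every associative algebra generated by it.

\medskip

Set $Z={\cal Z}\cap F$. This is a graded ideal of $J$, closed under
tetrads. It contains all values on $J$ of the polynomials from ${\cal Z}$.
Let $\langle Z\rangle=Z+Z^2+\cdots$ be the associative algebra generated by
$Z$. The elements of $Z$ are symmetric, so a symmetric element of
$\langle Z\rangle$ is a linear combination of elements
$z_1\cdots z_r+z_r\cdots z_1$ with $z_i\in Z$. By (C),
\begin{equation}\label{herm}
\mbox{every symmetric element of $\langle Z\rangle$ belongs to $Z$.}
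\end{equation}
The algebra $\langle Z\rangle$ need not be an ideal of $F$. Our task is to
find a large ideal inside it.

Let $W$ be the linear span of the elements $aba$ with $a,b\in Z$. It is
graded, and it contains $abc+cba$ for all $a,b,c\in Z$. We have the identities
\begin{equation}\label{u}
2aba=a\circ(a\circ b)-a^2\circ b,
\end{equation}
$$x\circ(aba)=(x\circ a)ba+ab(x\circ a)-a(x\circ b)a.$$
The first shows that $W$ lies in the span of the squares of elements of
$Z$, and in particular $W\subseteq Z$. The second shows that $W$ is an ideal
of $J$. Since $xw+wx\in W$ for $x\in J$ and $w\in W$, we obtain
\begin{equation}\label{push}
JW\subseteq W+WJ,\qquad WJ\subseteq W+JW.
\end{equation}

For $z\in Z$ and $x\in J$, we have $zxz\in Z$ by (\ref{u}). Hence
$z^2x=z(z\circ x)-zxz\in\langle Z\rangle$. It follows that
\begin{equation}\label{eat}
WJ\subseteq\langle Z\rangle.
\end{equation}
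Thus one factor from $W$ absorbs one factor from $J$. More generally,
\begin{equation}\label{eatmany}
W^jJ^i\subseteq\langle Z\rangle\qquad\mbox{whenever }j\geq\max(i,1).
\end{equation}
We prove this by induction on $i$, the case $i=0$ being clear. Let
$i\geq1$. Moving a factor from $J$ to the left across $j-1$ factors from
$W$ by (\ref{push}), we get $W^jJ\subseteq W^j+WJW^{j-1}$. Therefore
$$W^jJ^i\subseteq W^jJ^{i-1}+(WJ)(W^{j-1}J^{i-1}).$$
The first summand lies in $\langle Z\rangle$ by induction. In the second,
$WJ\subseteq\langle Z\rangle$ by (\ref{eat}). The other factor equals ${\bf k}$
if $j=1$, and lies in $\langle Z\rangle$ by induction if $j>1$. This proves
(\ref{eatmany}).

Now set $B=WF$. By (\ref{push}), $B=FWF$. So $B$ is a graded, $*$-stable,
two-sided ideal of $F$, and $B^j=W^jF$ for all $j\geq1$.

Choose $0\neq f\in{\cal Z}$. The polynomial $f^3$ is non-zero, because the
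free associative algebra has no zero divisors. All its values on $J$ lie in
$W$. Thus the image of $J$ in $F/B$ is a finitely generated special Jordan
algebra with the identity $f^3=0$. By (S), $F_+/B$ is PI. Substituting
commutators for the variables in an identity of $F_+/B$, we see that $F/B$
is PI as well.

Apply (\ref{span}) to $K=B$. For some $h'\geq1$ we obtain
$F=WF+J^{\leq h'}$. Both summands are graded, and $W$ has no elements of
degree zero. So induction on the degree yields
$$F=\sum_{j\geq0}W^jJ^{\leq h'}.$$

Finally, set $P=B^{h'}$. By (\ref{eatmany}),
$$P=W^{h'}F=\sum_{j\geq h'}W^jJ^{\leq h'}\subseteq\langle Z\rangle.$$
By (\ref{herm}), the symmetric elements of $P$ belong to $Z\subseteq J$. The
ideal $P$ is graded and $*$-stable. If $q=0$ is a non-trivial identity of
$F/B$, then $q^{h'}=0$ is one of $F/P$. $\Box$

\section{Alternative algebras.}\label{alt}

An algebra is {\it alternative} if the associator $(a,b,c)=(ab)c-a(bc)$ is
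an alternating function of its arguments. For such algebras the known
structure theory gives more precise answers than in Theorem \ref{jordan}.

\begin{theorem}\label{altnil}
For every $d$ there is a constant $c'_d$ such that an alternative algebra
with $d$ generators and the identity $x^n=0$ is nilpotent of index at most
$\nu(n,d)+c'_dn$.
\end{theorem}

Associative algebras are alternative. So for $d\geq2$ the largest
nilpotency indices in the two classes are asymptotically equal as
$n\to\infty$.

Set $A^{(0)}=A$ and $A^{(j+1)}=A^{(j)}A^{(j)}$. The {\it derived length} of
$A$ is the least $j$ with $A^{(j)}=0$.

\begin{theorem}\label{altsolv}
There is an absolute constant $c$ such that every alternative algebra with
the identity $x^n=0$ has derived length at most $2\log_2n+c$. For every $n$,
some such algebra has derived length greater than $2\log_2n-1$.
\end{theorem}

Both proofs use the polynomial
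$$g=\big[\,[x,y]^4,[z,t]^4\,\big].$$
It is non-zero in the free associative algebra.

\begin{lemma}\label{linear}
For every $d$ there is an integer $r_d$ such that an alternative algebra
with $d$ generators and the identities $g=0$, $x^n=0$ is nilpotent of index
at most $r_dn$.
\end{lemma}

{\it Proof:} We use Pchelintsev's height theorem \cite{pc}. It applies to a
finitely generated alternative algebra satisfying an identity that is
non-zero in the free associative algebra. It states that such an algebra is
spanned by products, with some arrangements of brackets, of a bounded
number of powers of elements from a finite set.

Apply it to the free alternative algebra with $d$ generators and the
identity $g=0$. Let $h$ bound the number of powers, and let $\ell$ bound the
degrees of the elements of the finite set. After the identity $x^n=0$ is
imposed, the algebra is still graded, and it is spanned by elements of degree
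at most $h\ell(n-1)$. So we may take $r_d=h\ell$. $\Box$

\medskip

Let $A$ be an alternative algebra. Denote by $D$ the ideal generated by
the associators, and by $N=\{v\in A\mid(v,A,A)=0\}$ the nucleus. The next
lemma goes back to Kleinfeld and Slater; see \cite[Ch.~7,~8]{zsss}. We
include the short deduction from Kleinfeld's theorem.

\begin{lemma}\label{nucleus}
The set $U=\{v\in N\mid vD=0\}$ is an ideal of $A$, and $A/U$ satisfies the
identity $g=0$.
\end{lemma}

{\it Proof:} In any algebra,
\begin{equation}\label{teich}
(ab,c,e)-(a,bc,e)+(a,b,ce)=a(b,c,e)+(a,b,c)e.
\end{equation}
It follows that $D$ is spanned by the elements $(a,b,c)$ and $(a,b,c)e$.
Hence an element of $N$ belongs to $U$ as soon as it annihilates all
associators on the left.

Let $v\in N$. Substituting $v$ for the first and for the second variable in
(\ref{teich}), and using that the associator is alternating, we obtain
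\begin{equation}\label{pull}
(va,b,c)=(av,b,c)=(a,vb,c)=v(a,b,c).
\end{equation}
If $v\in U$, then (\ref{pull}) shows that $va,av\in N$. Moreover,
$(va)\delta=v(a\delta)=0$ and $(av)\delta=a(v\delta)=0$ for $\delta\in D$.
So $U$ is an ideal.

Let $v,v'\in N$. By (\ref{pull}), $N$ is a subalgebra, and
$$vv'(a,b,c)=v(v'a,b,c)=(v'a,vb,c)=v'(a,vb,c)=v'v(a,b,c).$$
Hence $[v,v']\in U$. By Kleinfeld's theorem (\cite{kl}, \cite[Ch.~7]{zsss}),
$[x,y]^4\in N$ for all $x,y\in A$. Therefore all values of $g$ lie in $U$.
$\Box$

\medskip

{\it Proof of Theorem \ref{altnil}.} Set $r=r_dn$ and $\nu=\nu(n,d)$. By a
monomial we mean a bracketed word in the generators of $A$. By Lemmas
\ref{linear} and \ref{nucleus}, every monomial of length at least $r$ lies
in $U$. Since $A/D$ is associative, every monomial of length at least $\nu$
lies in $D$.

Take a monomial $w$ of length $m\geq\nu+3r$. Passing repeatedly to the longer
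of its two factors, we find a submonomial $u$ whose length is at least $r$
and less than $2r$. Then $u\in U$.

The ideal $U$ lies in the nucleus, so it is an associative bimodule over
$A$. Hence $w=\alpha u\beta$, where $\alpha$ and $\beta$ are the words to the
left and to the right of $u$. The value of this product does not depend on
how brackets are placed in $\alpha$ and $\beta$. There are two cases.

If $|\alpha|\geq r$, write $\alpha=\alpha_1\alpha_2$ with $|\alpha_1|=r$. Then
$w=\alpha_1\cdot(\alpha_2u\beta)$. The first factor lies in $U$. The second has
length $m-r\geq\nu$, so it lies in $D$.

If $|\alpha|<r$, then $|\beta|>m-3r\geq\nu$. So $w=(\alpha u)\cdot\beta$ with
$\alpha u\in U$ and $\beta\in D$.

In both cases $w\in UD=0$. Thus we may take $c'_d=3r_d$. $\Box$

\medskip

{\it Proof of Theorem \ref{altsolv}.} Let ${\cal F}$ be the free alternative
algebra on countably many generators, and let $D$ be its associator ideal.
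Let $T$ be the ideal of identities of the split octonion algebra ${\bf O}$,
and let $I$ be the ideal generated by all $n$-th powers. It is enough to
bound the derived length of ${\cal F}/I$. We write ${\cal F}_{\geq m}$ for the
span of the monomials of length at least $m$.

By a theorem of Shestakov (\cite{sh75}, \cite[Ch.~13]{zsss}), the radical of
${\cal F}$ equals $D\cap T$. By a theorem of Zel'manov and Shestakov
\cite{zs}, in characteristic zero this radical is nilpotent. Denote its
derived length by $e$; it does not depend on $n$.

By (\ref{assoc}), ${\cal F}_{\geq n^2}\subseteq I+D$. We claim that also
\begin{equation}\label{oct}
{\cal F}_{\geq r_8n}\subseteq I+T.
\end{equation}
Since $\dim{\bf O}=8$, every polynomial alternating in nine variables belongs
to $T$. Consider a homogeneous component of ${\cal F}/(I+T)$ as a module over
the general linear group of the generators. All its irreducible summands
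have Young diagrams with at most eight rows. So the component vanishes if
its part involving only eight generators vanishes. The square of a
commutator in ${\bf O}$ is a scalar, hence $g\in T$. Now Lemma \ref{linear}
with $d=8$ gives (\ref{oct}).

Let $j=\lceil\log_2\max(n^2,r_8n)\rceil$. Then
$${\cal F}^{(j)}\subseteq{\cal F}_{\geq2^j}\subseteq(I+D)\cap(I+T).$$
Therefore ${\cal F}^{(j+1)}\subseteq I+DT\subseteq I+(D\cap T)$, and so
${\cal F}^{(j+1+e)}\subseteq I$. This gives the upper bound with
$c=\log_2r_8+e+2$.

For an associative algebra, $A^{(j)}=A^{2^j}$. By (\ref{assoc}), there is an
associative algebra with $x^n=0$ whose derived length $j$ satisfies
$2^j\geq n(n+1)/2>n^2/2$. This gives the lower bound. $\Box$

\medskip

{\bf Remark.} The constants $c_d$ and $c'_d$ come from height theorems for
identities that do not depend on $n$, and we have not estimated them. So
Theorems \ref{jordan} and \ref{altnil} determine the order of growth in $n$
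for each fixed $d$, but not the joint dependence on $n$ and $d$. The proof of
Theorem \ref{jordan} takes place in an associative envelope, and it does not
cover exceptional Jordan algebras. Finally, that proof bounds the index by
a constant multiple of $\nu(2n)$, and it uses Razmyslov's theorem only to
estimate this number.

\end{document}
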